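# The friction limit for load-dependent adhesion bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle is held back by elastic bonds that form and break on a fast time scale $\varepsilon$. We study the limit $\varepsilon\to0$ in the fully coupled model, where the rupture rate of a bond depends on its load. For Bell's exponential rate, steady sliding is stable exactly where the force–velocity curve increases, and the formal friction law holds up to the peak force. For the affine rate, the law holds for all compactly supported initial data up to the tear-off threshold. Both results hold for all parameter values, with error $O(\varepsilon)$. For general convex rates the formal law is false, even near the increasing branch.

## 1. Introduction

### The model

The position $z_\varepsilon(t)$ of the particle and the density $\rho_\varepsilon(a,t)$ of bonds of age $a$ satisfy

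$$
\eta\dot z_\varepsilon+\int_0^\infty u_\varepsilon\rho_\varepsilon\,da=f(t),\qquad u_\varepsilon=\frac{z_\varepsilon(t)-z_\varepsilon(t-\varepsilon a)}{\varepsilon},\tag{1}
$$

$$
\big(\varepsilon\partial_t+\partial_a+\zeta(u_\varepsilon)\big)\rho_\varepsilon=0,\qquad \rho_\varepsilon(0,t)=\beta\Big(1-\int_0^\infty\rho_\varepsilon\,da\Big).\tag{2}
$$

Here $\beta>0$, $\eta\ge0$ and $f\in C^1([0,T])$. For $\eta=0$ this is the fully coupled model of Milišić and Oelz [2, 3]. For $\eta=1$, (1) is the leukocyte equation of Milišić and Schmeiser [6] with Hookean bonds.

Throughout, the rupture rate $\zeta$ is even and $C^1$ on $[0,\infty)$, with $\zeta\ge1$ and $|\zeta'|\le C\zeta$. Up to a choice of units, this includes Bell's law $\zeta=e^{|u|}$ [7] and the affine law $\zeta=1+|u|$.

Write $\langle h,n\rangle=\int h\,dn$. Besides $z(0)$, the initial data enter only through the distribution of extensions $n^{\rm in}$, the image of $\rho_\varepsilon(a,0)\,da$ under $u_\varepsilon(\cdot,0)$. We take $n^{\rm in}$ to be a nonnegative measure on $\mathbb R$, independent of $\varepsilon$, with mass in $(0,1]$ and $\langle(1+|u|)\zeta,n^{\rm in}\rangle<\infty$. If $\eta=0$, we require $\langle u,n^{\rm in}\rangle=f(0)$.

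A *test function* is a locally Lipschitz $h$ with $|h|+|h'|\le(1+|u|)\zeta$. The norm $\|n\|_*$ is the supremum of $\langle h,n\rangle$ over test functions.

At constant speed $w$, the steady distribution $\bar n_w$ is given by

$$
S_w(a)=e^{-\int_0^a\zeta(wr)dr},\qquad b_w=\frac{\beta}{1+\beta\int_0^\infty S_w},\qquad \langle h,\bar n_w\rangle=b_w\int_0^\infty h(wa)S_w(a)\,da .
$$

Put $N_w=\langle1,\bar n_w\rangle$ and $F(w)=\langle u,\bar n_w\rangle$. The function $F$ is odd and $C^1$. The formal limit of (1)–(2) is the friction law

$$
\mathcal F(\dot z)=f(t),\qquad \mathcal F(w):=\eta w+F(w).\tag{3}
$$

### Previous results

Laws of this kind go back to Schallamach [8]. The rigorous derivations known to me all assume that the bond population does not depend on the motion. They cover linear bonds [1, 2], space-dependent problems [4], loads of bounded variation [5], and convex bond energies with a prescribed density [6].

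For the fully coupled model, the known results concern fixed $\varepsilon$. Well-posedness is proved in [2] for bounded $\zeta$. Local existence and criteria for global existence or tear-off are proved in [3] for globally Lipschitz $\zeta$; see also [4]. The authors of [3] call the justification of the limit $\varepsilon\to0$ "the ultimate goal of our investigations", and describe Bell's law as out of reach of their analysis.

Stability and stick–slip in related models have been studied in the physics literature [9, 10], as has the synchronization of cross-bridges under constant load [11]. I know of no earlier convergence theorem for (1)–(2) with nonconstant $\zeta$.

### Results

For $w\neq0$ define

$$
L_h(a)=h(wa)S_w(a),\qquad K_h(a)=\frac{b_w}{w}\Big(\int_0^\infty\zeta(wr)L_h(a+r)\,dr-L_h(a)\Big),
$$

$$
H_w=\hat K_u-\frac{\beta\hat L_u\hat K_1}{1+\beta\hat L_1}.\tag{4}
$$

Hats denote Laplace transforms, and the subscripts $1$ and $u$ mean $h=1$ and $h(u)=u$. Set $H_0(\lambda)=N_0/(\lambda+\zeta(0))$. We call $w$ **stable** if $\eta+H_w(\lambda)\ne0$ whenever $\operatorname{Re}\lambda\ge0$. Note that $H_{-w}=H_w$.

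A *branch* is a Lipschitz function $\bar w$ on $[0,T]$ with $\mathcal F(\bar w)=f$. We say that **the friction limit holds** along $\bar w$ if there are $C,\gamma>0$ such that, for all small $\varepsilon$, the solution exists on $[0,T]$ and

$$
|\dot z_\varepsilon(t)-\bar w(t)|\le C\big(\varepsilon+e^{-\gamma t/\varepsilon}\big).\tag{5}
$$

In particular, $z_\varepsilon(t)=z(0)+\int_0^t\bar w+O(\varepsilon)$.

**Theorem 1 (general rates).** *All sufficiently small speeds are stable. Along any branch of stable speeds, the friction limit holds in each of the following cases:*

1. *$\|n^{\rm in}-\bar n_{\bar w(0)}\|_*$ is sufficiently small;*
2. *the solution with constant load $f(0)$ is global, and its distribution of extensions tends to $\bar n_{\bar w(0)}$ in $\|\cdot\|_*$;*
3. *$f(0)=0$ and $n^{\rm in}$ has compact support.*

**Theorem 2 (Bell's law).** *Let $\zeta=e^{|u|}$, with any $\beta>0$ and $\eta\ge0$.*

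*(a) A speed $w$ is stable if and only if $\mathcal F'(w)>0$.*

*(b) Let $(-w_c,w_c)$ be the largest interval around $0$ on which $\mathcal F'>0$, and let $f_c=\mathcal F(w_c)\in(0,\infty]$. Suppose $f(0)=0$ and $|f|<f_c$ on $[0,T]$. Then, for every compactly supported $n^{\rm in}$, the friction limit holds along the branch with values in $(-w_c,w_c)$.*

*(c) If $\eta=0$, then $f_c=\max F$, so (3) has no solution for $|f|>f_c$.*

For $\eta=0$ and $0<|f(0)|<f_c$ there is also an unstable steady state. A restriction on the initial data, as in Theorem 1, is then unavoidable.

**Theorem 3 (affine law).** *Let $\zeta=1+|u|$, with any $\beta>0$ and $\eta\geq 0$. If $\eta=0$, assume $|f|<\beta$ on $[0,T]$. Then there is exactly one branch, and the friction limit holds for every compactly supported $n^{\rm in}$.*

The threshold is sharp, by an observation in [3]. For $\eta=0$ the total mass $N$ satisfies $\varepsilon\,dN/dt\le\beta-|f|$. So if $|f(t_1)|>\beta$ for some $t_1>0$, the solution ceases to exist before $t_1$ when $\varepsilon$ is small.

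**Theorem 4 (failure of the friction law).** *There are $\beta>0$ and a convex, globally Lipschitz rate $\zeta$ with the following properties.*

*(a) $F'>0$ on $[0,1]$, but $H_1$ has a zero with positive real part.*

*(b) There are $\eta>0$, a speed $\bar w>0$ with $F'>0$ on $[0,\bar w]$, a constant load $f$ and a datum $n^{\rm in}$ such that*

$$
z_\varepsilon(t)\to z(0)+\bar wt\ \text{ uniformly},\qquad\text{but}\qquad \mathcal F(\bar w)\ne f .
$$

*Both $\|n^{\rm in}-\bar n_{\bar w}\|_*$ and $|f-\mathcal F(\bar w)|$ can be made arbitrarily small.*

Theorem 1 is a result of Tikhonov type. The main work lies in the other three. There we express stability through the random extension at which a bond breaks. A Cramér–Rao inequality then settles Bell's law, and a relative entropy gives global attraction for the affine law.

## 2. Preliminaries

### 2.1 The equation in fast time

Let $s=t/\varepsilon$, $w(s)=\dot z_\varepsilon(\varepsilon s)$ and $x(s)=\int_0^sw$. From now on, dots denote $d/ds$. The distribution of extensions $n(s)$, with mass $N$, solves

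$$
\partial_sn+w\,\partial_un+\zeta n=b\,\delta_0,\qquad b=\beta(1-N),\qquad \eta w+\langle u,n\rangle=f(\varepsilon s).\tag{6}
$$

Solutions are understood along characteristics. For a path $U:[0,a]\to\mathbb R$, put $\Psi_h(U)=h(U(a))\exp(-\int_0^a\zeta(U))$. Then

$$
\langle h,n(s)\rangle=\int\Psi_h\big(u+x|_{[0,s]}\big)\,n^{\rm in}(du)+\int_0^sb(s-a)\Psi_h(U_{s,a})\,da,\tag{7}
$$

where $U_{s,a}(r)=x(s-a+r)-x(s-a)$ for $0\le r\le a$.

If $\eta=0$, the force balance is equivalent to

$$
wN=f(\varepsilon s)+\varepsilon f'(\varepsilon s)+\langle u(\zeta-1),n\rangle.\tag{8}
$$

Indeed, (8) says that $D=\langle u,n\rangle-f$ solves $\dot D=-D$, and $D(0)=0$.

Let $|U'|\le W$ and $\Lambda=\int_0^a\zeta(U)$. Then $\Lambda\ge a$ and $\zeta(U(a))\le\zeta(U(0))+CW\Lambda$. Hence, for every test function $h$,

$$
|\Psi_h(U)|+\operatorname{Lip}_U\Psi_h\le C_W\,(1+|U(0)|)\,\zeta(U(0))\,e^{-a/2},\tag{9}
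$$

where $\operatorname{Lip}_U$ is the local Lipschitz constant at $U$ for the supremum norm.

Thus (6)–(8) form a Volterra system with locally Lipschitz nonlinearity for the continuous pair $q=(w,b)$. Picard iteration gives a unique maximal solution. On compact intervals, $q$ and $n$ (in $\|\cdot\|_*$) depend continuously on the load in $C^1$. The linear equation $\dot b=-\beta b+\beta\langle\zeta,n\rangle$ and (7) give $b\ge0$, so $0<N\le1$. The solution continues as long as $w$ stays bounded, because the initial bonds then keep $N$ away from $0$ on bounded intervals.

For bounded $q$ defined on $(-\infty,s]$, we write

$$
\Phi_h[q](s)=\int_0^\infty b(s-a)\Psi_h(U_{s,a})\,da .
$$

### 2.2 Linearization

Let $w\ne0$. The derivative of $\Phi_h$ at the constant $(w,b_w)$ in the direction $(\omega,\nu)$ is $K_h*\omega+L_h*\nu$. Indeed, direct differentiation gives the velocity kernel

$$
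K_h(\ell)=b_w\int_\ell^\infty S_w(a)\Big[h'(wa)-h(wa)\int_{a-\ell}^a\zeta'(wr)\,dr\Big]da,\tag{10}
$$

which agrees with the earlier definition because $L_h'=(wh'-h\zeta)(wa)\,S_w$. Both kernels decay exponentially.

The linearized system therefore has the form $E=\mathbf k_w*E$, with $E=(\omega,\nu)$ and $\mathbf k_w\in L^1(\mathbb R_+)$. The second row of $I-\hat{\mathbf k}_w$ is $(\beta\hat K_1,\,1+\beta\hat L_1)$. The first row is

$$
\eta^{-1}(\eta+\hat K_u,\ \hat L_u)\quad\text{if }\eta>0,\qquad \frac{\lambda+1}{N_w}(\hat K_u,\ \hat L_u)\quad\text{if }\eta=0 .
$$

For the last formula, (8) linearizes to $N_w\omega=K_g*\omega+L_g*\nu$ with $g=u(\zeta-1)-w$. One has $L_g=-L_u'-L_u$, $K_g=-K_u'-K_u$, $L_u(0)=0$ and $K_u(0)=N_w$.

Next, $\lambda(1+\beta\hat L_1)=\lambda+\beta-\beta\varphi(\lambda)$, where $\varphi$ is the transform of the probability density $-S_w'$. So $1+\beta\hat L_1$ has no zero in $\operatorname{Re}\lambda\ge0$. Consequently, $w$ is stable exactly when $\det(I-\hat{\mathbf k}_w)$ has no zero there.

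Differentiating the steady states in $w$ gives $H_w(0)=F'(w)$. Also $\lambda H_w(\lambda)\to N_w>0$ as $\lambda\to+\infty$. By the intermediate value theorem,

$$
w\text{ stable}\ \Longrightarrow\ \mathcal F'(w)>0.\tag{11}
$$

### 2.3 The extension at rupture

Fix $w>0$ and put

$$
\kappa=\frac1w,\quad \alpha=\beta\kappa,\quad \theta=\frac{\eta w^2}{b_w},\quad Z(u)=\int_0^u\zeta,\quad S=e^{-\kappa Z},\quad P=\kappa\zeta S .
$$

Let $X\geq 0$ be a random variable with density $P$. It is the extension at which a bond breaks in steady sliding. Write $m_1=\mathbb EX=\int_0^\infty S$, $m_2=\mathbb EX^2$ and $\sigma^2=m_2-m_1^2$. Define

$$
B_h=hS,\qquad A_h(u)=\kappa\int_0^\infty\zeta(r)B_h(u+r)\,dr,\qquad G=\frac{1+\alpha\hat A_1}{1+\alpha\hat B_1},\qquad \mathcal H=\hat A_u-G\hat B_u .
$$

The substitution $u=wa$ in (4) gives

$$
\eta+H_w(w\lambda)=b_w\kappa^2\big(\theta+\mathcal H(\lambda)\big).
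$$

**Lemma 5.** *If $\theta'+\mathcal H(i\xi)\ne0$ for all $\xi\in\mathbb R$ and all $\theta'\ge\theta$, then $w$ is stable.*

*Proof.* The function $\mathcal H$ is continuous on the closed right half-plane, analytic inside, and tends to $0$ at infinity. By Rouché's theorem, the number of zeros of $\theta'+\mathcal H$ is the same for all positive $\theta'\ge\theta$. It is zero for large $\theta'$. The case $\theta=0$ follows from Hurwitz's theorem. ∎

The next lemma is classical in reliability theory [12].

**Lemma 6.** *If $\zeta$ increases strictly to $\infty$ on $[0,\infty)$, then $\sigma<m_1$, and $(1-\tau m_1)\,\mathbb Ee^{\tau X}<1$ for all real $\tau\ne0$.*

*Proof.* For $u,r>0$ we have $S(u+r)<S(u)S(r)$. So $R(u):=\int_u^\infty S<m_1S(u)$. Integration gives $m_2/2<m_1^2$. Moreover,

$$
\mathbb Ee^{\tau X}-1=\tau m_1+\tau^2\int_0^\infty e^{\tau u}R<\tau m_1\Big(1+\tau\int_0^\infty e^{\tau u}S\Big)=\tau m_1\mathbb Ee^{\tau X}.\qquad∎
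$$

**Lemma 7.** *If $\zeta$ is convex, there is $w_0\in(0,\infty]$ such that $F'>0$ on $[0,w_0)$ and $F'<0$ on $(w_0,\infty)$.*

*Proof.* For a constant $f>0$,

$$
F(w)-f=\frac{\alpha}{1+\alpha m_1}\int_0^\infty\Big(u-f-\frac f\beta\zeta(u)\Big)e^{-\kappa Z(u)}du .
$$

The bracket is concave and not identically zero, so it changes sign at most twice. By Laguerre's rule of signs [13], a Laplace transform has at most as many real zeros, counted with multiplicity, as its integrand has sign changes. Hence $F-f$ has at most two zeros on $(0,\infty)$.

A critical value of $F$ is therefore attained only once, at a nondegenerate critical point. Since $F(0)=0$ and $F'(0)>0$, this point is the strict global maximum. ∎

## 3. Proof of Theorem 1

As $w\downarrow0$, (10) shows that $\mathbf k_w$ converges in $L^1$ to a triangular kernel. With $\zeta_0=\zeta(0)$, the diagonal entries of the limit of $I-\hat{\mathbf k}_w$ are

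$$
1+\frac{N_0}{\eta(\lambda+\zeta_0)}\quad\Big(\text{or }\frac{\lambda+1}{\lambda+\zeta_0}\text{ if }\eta=0\Big),\qquad\text{and}\qquad 1+\frac{\beta}{\lambda+\zeta_0}.\tag{12}
$$

They are bounded away from zero on $\operatorname{Re}\lambda\ge0$. So small speeds are stable.

We shall use the Paley–Wiener theorem [14, Chapter 2]. It states that if $\mathbf k\in L^1(\mathbb R_+)$ and $\det(I-\hat{\mathbf k})\neq0$ on $\operatorname{Re}\lambda\ge0$, then $\delta_0I-\mathbf k$ has a convolution inverse $\delta_0I+\mathbf r$ with $\mathbf r\in L^1(\mathbb R_+)$. In particular, every bounded solution of $E=\mathbf k*E$ on $(-\infty,0)$ vanishes.

**Case 1.** We allow any starting time $t_0\in[0,T)$, with constants independent of $t_0$. Put

$$
\bar q(s)=(\bar w,b_{\bar w})(t_0+\varepsilon s),\qquad d=\|n(0)-\bar n_{\bar w(t_0)}\|_* .
$$

Extend $q$ and $\bar q$ to $s<0$ by $\bar q(0)$, and let $\Delta=q-\bar q$. The function $\bar q$ is $C\varepsilon$-Lipschitz. As long as $|\Delta|\le1$, (7) and (9) give, for test functions $h$,

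$$
\langle h,n(s)\rangle=\Phi_h[q](s)+O(de^{-s/2}).\tag{13}
$$

*Claim.* There is an integer $k$ with the following property. If $\varepsilon,d\le1/k$ and $|\Delta|\le1/k$ on $[0,s']$, then $|\Delta(s)|\le k(\varepsilon+de^{-s/k})$ on $[0,s']$.

Since $|\Delta(0)|\le C(\varepsilon+d)$, the claim and a continuity argument give existence and (5) for small $\varepsilon$ and all $d\le d_0$, for some $d_0>0$.

Suppose the claim fails for every $k$. Choose a counterexample for each $k$, and let $s_k$ maximize $|\Delta_k(s)|/(\varepsilon_k+d_ke^{-s/k})$ on its interval. Put $\mu_k=|\Delta_k(s_k)|$ and $E_k(s)=\Delta_k(s_k+s)/\mu_k$ for $s\le0$. Then

$$
|E_k(0)|=1,\qquad |E_k(s)|\le e^{|s|/k},\qquad \varepsilon_k+d_ke^{-s_k/k}\le\mu_k/k .
$$

Along a subsequence, $s_k\to s_\infty\in[0,\infty]$ and $\bar q_k(s_k)\to(w,b_w)$ with $w$ stable. We may also assume that $E_k\to E=(\omega,\nu)$ locally weak-$*$. Then $|E|\le1$, and $E=0$ on $(-\infty,-s_\infty)$.

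Fix $s\in(-s_\infty,0)\cup\{0\}$. Compare the history $a\mapsto q_k(s_k+s-a)$ with the constant history $\bar q_k(s_k+s)$. Both converge locally uniformly to $(w,b_w)$. Their difference, divided by $\mu_k$, is $E_k(s-a)+O(a/k)$. Hence the difference quotients of the paths $U$ converge uniformly for each $a$. By (9), the integrands in the difference quotient of $\Phi_h$ are dominated by $Ce^{-a/4}$.

Suppose first that $w\ne0$. Since $\zeta$ is $C^1$ near $wr$ for every $r>0$, the quotient of $\Phi_h$ converges to $(K_h*\omega+L_h*\nu)(s)$ for $h=1$, $u$ and $u(\zeta-1)$. Subtract the steady equations for $\bar q_k(s_k+s)$ from the equations for $q_k(s_k+s)$. The term $\varepsilon_kf'$ and the error in (13) are $o(\mu_k)$. Therefore

$$
E_k(s)\to(\mathbf k_w*E)(s).
$$

It follows that $E=\mathbf k_w*E$ almost everywhere on $(-\infty,0)$, so $E=0$. But then $E_k(0)\to0$, a contradiction.

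Suppose now that $w=0$, where $\zeta$ may have a corner. The quotient of $\Phi_1$ is still bounded. The functions $h=u$ and $h=u(\zeta-1)$ are $C^1$ and vanish at $0$, so their quotients converge to $h'(0)N_0\,(e^{-\zeta_0\cdot}*\omega)(s)$. In (8), the quotient of $N$ is multiplied by a speed that tends to $0$. Thus $\omega$ solves a closed convolution equation with the first symbol in (12), and $\omega=0$.

The quotients of the paths then tend to $0$. So the quotient of $\Phi_1$ tends to $(e^{-\zeta_0\cdot}*\nu)(s)$, and the second symbol in (12) gives $\nu=0$. Again $E_k(0)\to0$. This proves the claim.

**Case 2.** Choose $s_1$ at which the constant-load solution is within $d_0/2$ of $\bar n_{\bar w(0)}$. By (9), $w\mapsto\bar n_w$ is continuous in $\|\cdot\|_*$. For small $\varepsilon$, continuous dependence shows that the true solution is uniformly bounded on $[0,s_1]$ and satisfies $\|n(s_1)-\bar n_{\bar w(\varepsilon s_1)}\|_*\le d_0$. Apply Case 1 with $t_0=\varepsilon s_1$.

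**Case 3.** Here $\bar w(0)=0$. Consider the load $f\equiv0$, with $\operatorname{supp}n^{\rm in}\subset[-R,R]$. Suppose $x(s)=\max_{[0,s]}x>R$. Then $w(s)\ge0$, all extensions are nonnegative, and those of the initial bonds are positive. This contradicts the force balance.

By symmetry, $|x|\le R$, so $n(s)$ is supported in $[-2R,2R]$. By (6) or (8), $w$ is bounded and the solution is global. Moreover,

$$
\frac d{ds}\langle u^2,n\rangle=-2\eta w^2-\langle\zeta u^2,n\rangle\le-\langle u^2,n\rangle .
$$

Hence $\langle|u|,n\rangle\to0$ and $\dot N=\beta-(\beta+\zeta_0)N+o(1)$. So $n(s)\to N_0\delta_0=\bar n_0$, and Case 2 applies. ∎

## 4. Bell's law: proof of Theorem 2

Here $P=\kappa e^uS$ and $P'=(1-\kappa e^u)P$.

**Lemma 8.** *Let $I=(1+m_1)^2+\sigma^2$ and $J=(1+\kappa)m_2$. Then $J^2\ge\sigma^2I$.*

*Proof.* The variable $Y=\kappa(e^X-1)$ is standard exponential, and $m_1=\mathbb E(\kappa+Y)^{-1}$. By Cauchy–Schwarz,

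$$
m_1\ge\frac{\big(\mathbb E(\kappa+4-Y)\big)^2}{\mathbb E\big[(\kappa+Y)(\kappa+4-Y)^2\big]}=\frac{\kappa+3}{\kappa^2+4\kappa+2}\ge\frac3{5\kappa+2}.
$$

Hence $1+m_1\le\frac53(1+\kappa)m_1\le\sqrt3\,(1+\kappa)m_1$. Since $\sigma<m_1$, we also have $m_2^2=(m_1^2+\sigma^2)^2\ge\sigma^2(3m_1^2+\sigma^2)$. Multiply this by $(1+\kappa)^2$. ∎

By (11) and symmetry, part (a) reduces to showing that $w>0$ is stable when $\theta+\mathcal H(0)>0$. This hypothesis persists when $\theta$ increases. By Lemma 5, it therefore suffices to exclude a zero of $\theta+\mathcal H$ at $\lambda=i\xi\ne0$.

**Step 1: the characteristic equation.** We have $A_h(u)=e^{-u}\int_u^\infty hP$. Thus $(\lambda+1)\hat A_h=\mathbb Eh(X)-\kappa\hat B_h$. On inserting this into $\mathcal H$, the products $\hat B_1\hat B_u$ cancel. With $M=1+\kappa+\alpha$, we obtain

$$
(\lambda+1)(1+\alpha\hat B_1)(\theta+\mathcal H)=(m_1+\theta+\theta\lambda)(1+\alpha\hat B_1)-(\lambda+M)\hat B_u .
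$$

At $\lambda=0$, the hypothesis becomes

$$
2(m_1+\theta)(1+\alpha m_1)>Mm_2 .\tag{14}
$$

Suppose that $\lambda=i\xi\ne0$ is a zero. Put

$$
y=\frac{m_1+\theta+\theta\lambda}{\lambda+M},\qquad c=\alpha y-\frac1\lambda,\qquad g(u)=(c-u)e^{-\lambda u}.
$$

Then $y(1+\alpha\hat B_1)=\hat B_u$ and $g'(u)=\lambda(u-\alpha y)e^{-\lambda u}$. Therefore

$$
\mathbb Eg(X)=g(0)+\int_0^\infty g'S=c+\lambda y .
$$

We shall bound $\operatorname{Var}g:=\mathbb E|g(X)|^2-|\mathbb Eg(X)|^2$ from above and from below.

**Step 2: the upper bound.** Since $\lambda$ is imaginary,

$$
\operatorname{Var}g=\mathbb E|c-X|^2-|c+\lambda y|^2=m_2-2(1+\alpha m_1)\operatorname{Re}y-\xi^2|y|^2 .
$$

We have $(M^2+\xi^2)\operatorname{Re}y=M(m_1+\theta)+\theta\xi^2$ and $(M^2+\xi^2)|y|^2\ge m_1^2$. Put $p=\alpha\theta m_1\geq0$. Then (14) yields

$$
(M^2+\xi^2)\operatorname{Var}g<\xi^2(\sigma^2-2p).\tag{15}
$$

In particular, $2p<\sigma^2$.

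**Step 3: the lower bound.** We use the Cramér–Rao argument with an oscillating weight. Let

$$
\chi_0=\frac{(uP)'}P=1+u-\kappa ue^u,\qquad \chi=-\frac{(ue^{\lambda u}P)'}{P}=-(\chi_0+\lambda u)e^{\lambda u}.
$$

Integration by parts gives

$$
\mathbb E\chi=0,\qquad \mathbb E[\chi g]=\lambda(m_2-\alpha ym_1),
$$

$$
\mathbb E\chi_0^2=-\mathbb E[X\chi_0']=1+\mathbb E[\kappa X^2e^X]=1+2m_1+m_2=I .
$$

So $\mathbb E|\chi|^2=I+\xi^2m_2$. Furthermore,

$$
(\lambda+M)(m_2-\alpha ym_1)=(J+\alpha\sigma^2-p)+\lambda(m_2-p).
$$

Since $J\ge\sigma^2>p$, Cauchy–Schwarz gives

$$
(M^2+\xi^2)\operatorname{Var}g\ \ge\ \xi^2\,\frac{(J-p)^2+\xi^2(m_2-p)^2}{I+\xi^2m_2}.
$$

By Lemma 8,

$$
(J-p)^2\ge J^2(1-2p/J)\ge J^2(1-2p/\sigma^2)\ge I(\sigma^2-2p).
$$

Also $(m_2-p)^2\ge m_2(\sigma^2-2p)$. Hence $(M^2+\xi^2)\operatorname{Var}g\ge\xi^2(\sigma^2-2p)$, which contradicts (15). This proves (a).

Part (b) follows from (a) and Theorem 1. For (c), note that $X=\log(1+Y/\kappa)$, so $F\le\beta\kappa m_2/2\to0$ as $w\to\infty$. Now apply Lemma 7. ∎

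## 5. The affine law: proof of Theorem 3

Let $\zeta=1+|u|$ and $k=\beta+1$. As observed in [3], the mass satisfies

$$
\dot N=\beta-kN-\langle|u|,n\rangle.\tag{16}
$$

In particular, $F(w)=\beta-kN_w\to\beta$ as $w\to\infty$.

### 5.1 Every speed is stable

Suppose that $\theta+\mathcal H(\lambda)=0$ for some $w>0$, $\theta\ge0$ and $\lambda=i\xi$. Put

$$
r(u)=G(\lambda)e^{-\lambda u}-\kappa\int_0^u\zeta(v)e^{-\lambda(u-v)}dv,\qquad \mu=\int_0^\infty rS .
$$

Then $\int hrS=G\hat B_h-\hat A_h$. Hence $r(0)=1-\alpha\mu$ and $\int urS=\theta$. Also

$$
(rS)'=-\lambda rS-(1+r)P,\qquad (|r|^2S)'=-(|r|^2+2\operatorname{Re}r)P .
$$

Integrate the first identity against $1$ and $u$, and the second against $1$. This gives

$$
\mathbb Er=-(\lambda+\alpha)\mu,\qquad \mathbb E[Xr]=\mu-\lambda\theta-m_1,\qquad \operatorname{Var}r=1+2\operatorname{Re}(\lambda\mu)-\xi^2|\mu|^2 .
$$

Because $\zeta$ is affine, we also have $\mathbb Er=\kappa(\mu+\theta)$. So $\mu=-\kappa\theta/(\lambda+\alpha+\kappa)$, and both $\mu$ and $\lambda\mu$ have nonpositive real part. Consequently,

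$$
\operatorname{Var}r\le1,\qquad \operatorname{Re}\mathbb E[(X-m_1)r]\le-m_1 .
$$

Cauchy–Schwarz gives $m_1\le\sigma$, contradicting Lemma 6.

By Lemma 5, every speed is stable, for every $\eta\ge0$. By (11), $F'>0$. Thus $\mathcal F$ is a $C^1$ diffeomorphism from $\mathbb R$ onto $\mathbb R$ if $\eta>0$, and onto $(-\beta,\beta)$ if $\eta=0$.

It remains to verify Case 2 of Theorem 1. For the rest of this section, $f=\mathcal F(w_*)$ is constant. By symmetry we assume $f\ge0$.

### 5.2 Bounds

The following estimates adapt those of [2, 3]. Let $V=\langle|u|,n\rangle+\eta|w|$. The force balance gives

$$
V=f+2\langle u_-,n\rangle\ \text{ where }w\ge0,\qquad V=-f+2\langle u_+,n\rangle\ \text{ where }w\le0 .
$$

Along characteristics, $\frac d{ds}\langle u_\pm,n\rangle\le w_\pm N-\langle u_\pm,n\rangle$ almost everywhere. Locally Lipschitz functions have equal derivatives almost everywhere on a set where they agree. Therefore

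$$
\dot V\le f-V\quad\text{a.e.}\tag{17}
$$

If $\eta>0$, this bounds $w$.

Let $\eta=0$ and $\operatorname{supp}n^{\rm in}\subset[-R,R]$. Until $|x|$ first reaches $R$, all extensions satisfy $|u|\le 2R$, so $\dot N\ge\beta-(k+2R)N$. If $|x|$ reaches $R$, then at that moment all extensions have the same sign and $V=f$. From then on, (16) and (17) give $\dot N\ge\beta-f-kN$. Thus $N$ is bounded away from zero.

With $M_2=\langle u^2,n\rangle$, (8) now gives $|w|\le C(1+M_2)$. Hence

$$
\dot M_2\le2wf-\langle|u|^3,n\rangle\le C(1+M_2)-M_2^{3/2},
$$

so $M_2$ and $w$ are bounded.

In both cases the solution is global. By (7), all its moments are bounded, so $q$ is Lipschitz on $[0,\infty)$. Every sequence of translates $q(s_i+\cdot)$ with $s_i\to\infty$ therefore has a locally uniformly convergent subsequence. The limit is a bounded Lipschitz solution on $\mathbb R$, with $b\ge0$ and $\langle h,n(s)\rangle=\Phi_h[q](s)$.

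We show below that every such solution is the constant $(w_*,b_{w_*})$. Then $q(s)\to(w_*,b_{w_*})$. By (7) and (9), $\|n(s)-\bar n_{w_*}\|_*\to0$, which proves Theorem 3.

### 5.3 Bounded solutions on the whole line are steady

By (16) and boundedness, $N\le\beta/k$. So $b\ge\beta/k$, and $N$ is bounded away from zero. By (17), $V\le f$. Since $f=\langle u,n\rangle+\eta w$, it follows that $n$ is supported in $[0,\infty)$ and $\eta w\ge0$. Differentiating the force balance gives

$$
\langle u\zeta,n\rangle=wN+\eta\dot w.\tag{18}
$$

If $f=0$, then $V=0$. Hence $w=0$, directly or by (18), and $N=N_0$ by (16).

Let $f>0$. Then $w\geq0$, and (18) gives $\eta\dot w\ge f-(1+\eta)w$. So $w\ge f/(1+\eta)$. The moments of $n$ are $C^1$ in $s$, and hence so is $q$. Thus $n$ has a $C^1$ density on $u\geq0$, with

$$
n(s,0)=b/w,\qquad ce^{-CZ(u)}\le n(s,u)\le Ce^{-cZ(u)} .
$$

The first derivatives of $\log n$ grow at most polynomially in $u$. These bounds justify the following computation.

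Use the notation of Section 2.3 at speed $w_*$, and mark steady quantities with a star. Then $n_*=b_*S/w_*$ and $m_1=w_*N_*/b_*$. Put

$$
y=\frac w{w_*},\qquad j=\langle\zeta,n\rangle,\qquad \Gamma(v)=v\log\frac v{b_*}-v,\qquad \mathcal E=\int_0^\infty\Big(n\log\frac n{n_*}-n\Big)du .
$$

The entropy $\mathcal E$ is bounded. Applying $\partial_s+w\partial_u$ to its integrand gives $\zeta n\,(y-\log(n/n_*))$. Hence

$$
\dot{\mathcal E}=\Gamma(b)-\Gamma(j)-b\log y+(y-1)j-j\,\mathrm{KL},
$$

where $\mathrm{KL}$ is the relative entropy of the probability density $\zeta n/j$ with respect to $P$.

Choose $\tau=(1-1/y)/m_1$. By Lemma 6, the continuous function

$$
D(y)=\log y-\log\mathbb Ee^{\tau X}
$$

is positive for $y\ne1$, and $D(1)=0$. Gibbs' variational inequality and (18) give

$$
j\,\mathrm{KL}\ge\tau(wN+\eta\dot w)-j\log y+jD(y).
$$

Since $\tau wN=(y-1)b_*N/N_*$ and $b-j=\dot N$, we obtain

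$$
\dot{\mathcal E}+jD(y)\le\big[\Gamma(b)-\Gamma(j)\big]-\dot N\log y+(y-1)\Big(j-\frac{b_*N}{N_*}\Big)-\eta\tau\dot w.\tag{19}
$$

We bound each of the four terms on the right by a total derivative. Let $\bar y(s)=k\int_0^\infty e^{-ka}y(s-a)\,da$, so that $\dot{\bar y}=k(y-\bar y)$. The force balance reads $\langle u,n\rangle-F(w_*)=-\eta w_*(y-1)$. So (16) gives

$$
N-N_*=\frac{\eta w_*}k(\bar y-1),\qquad \dot N=\eta w_*(y-\bar y).
$$

- By convexity, the first term is at most $\Gamma'(\beta(1-N))\,\dot N$.
- The second is at most $-\dot N\log\bar y$, because $\dot N(\log y-\log\bar y)\ge0$.
- Let $c_*=F(w_*)/(kN_*)$. Since $j=N+\langle u,n\rangle$ and $b_*=N_*+F(w_*)$, the third term equals
$$
-\eta w_*(y-1)\big[(y-1)+c_*(\bar y-1)\big]\le-\eta w_*c_*(\bar y-1)\,\dot{\bar y}/k .
$$
- The fourth is a total derivative, because $\tau$ depends only on $w$.

Hence there is a $C^1$ function $\Xi(y,\bar y)$, bounded along the solution, such that

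$$
\frac d{ds}\big(\mathcal E+\Xi(y,\bar y)\big)\le-jD(y).\tag{20}
$$

Since $j\ge N\ge c$, it follows that $\int_{\mathbb R}D(y)\,ds<\infty$. As $y$ is Lipschitz, $y\to1$ as $s\to\pm\infty$. Then $\bar y\to1$, $b\to b_*$ and $n\to n_*$ pointwise at both ends. By dominated convergence, $\mathcal E+\Xi$ has the same limit at $-\infty$ and at $+\infty$. So (20) forces $y\equiv1$, and hence $b\equiv b_*$. ∎

## 6. Proof of Theorem 4

We use bonds that break quickly beyond a critical extension:

$$
\zeta_k(u)=1+k\Big(\sqrt{1+(|u|-1)_+^2}-1\Big).
$$

These rates are convex, $C^1$ and globally Lipschitz.

### Step 1: the limit $k\to\infty$, and part (a)

Let $\kappa$ range over a compact neighbourhood of $1$, and put $S_\infty=e^{-\kappa u}\mathbf 1_{[0,1]}$. For $h=1$ and $h=u$,

$$
B_h\to hS_\infty,\qquad A_h\to\kappa\int_u^\infty hS_\infty\qquad\text{in }L^1,\text{ uniformly in }\kappa .
$$

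Only the part $r>1$ of the integral defining $A_h$ needs comment. There, monotonicity of $\zeta_k$ gives $S(u+r)\le S(r)e^{-\kappa(Z(1+u)-1)}$. So this part is at most $(1+u+1/\kappa)e^{-\kappa(Z(1+u)-1)}$, which tends to $0$ in $L^1$.

The limit of $1+\alpha\hat B_1$ has no zero in $\operatorname{Re}\lambda\ge0$, by the argument of Section 2.2. Hence $\mathcal H\to\mathcal H_\infty$ uniformly on this half-plane.

For the limiting kernels, integration by parts gives, with errors $O(|\lambda|^{-2})$,

$$
\hat A_1\approx\frac{1-e^{-\kappa}}\lambda,\qquad \hat B_1\approx\frac{1-e^{-\kappa-\lambda}}\lambda,\qquad \mathcal H_\infty\approx\frac{a_\kappa+e^{-\kappa-\lambda}}\lambda.\tag{21}
$$

Here $a_\kappa=\kappa\int_0^1ue^{-\kappa u}du$, and $G=1+O(|\lambda|^{-1})$. The function $e^\kappa a_\kappa=(e^\kappa-1-\kappa)/\kappa$ has positive derivative and equals $e-2<1$ at $\kappa=1$.

Take $\kappa=1$. As $\beta\to\infty$,

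$$
\mathcal H_\infty(0)\to\int u^2S_\infty-\Big(\int uS_\infty\Big)^2\Big/\int S_\infty>0 .
$$

Fix $\beta$ so that $\mathcal H_\infty(0)>0$.

The zeros of $a_1+e^{-1-\lambda}$ repeat with period $2\pi i$ and have real part $-\log(e-2)>0$. By (21) and Rouché's theorem, $\mathcal H_\infty$ has a zero with positive real part. So does $\mathcal H$ for large $k$. Also $\mathcal H(0)>0$ for large $k$, so Lemma 7 gives $F'>0$ on $[0,1]$. This proves (a).

### Step 2: periodic solutions

We use the position $x$ as the independent variable. Given $(\theta,\kappa)$, set $\eta=\theta\kappa^2b_{1/\kappa}$ and $j_0=\kappa b_{1/\kappa}$.

Let $p$ and $g$ be small real functions of period $2\pi/\xi$. Write $[\,\cdot\,]$ for the mean in $x$, and require $[p]=0$. Define

$$
\frac1{w}=\kappa(1+p(x)),\qquad n=j_0S(u)\,(1+g(x-u))\,e^{-\Lambda_p},\qquad \Lambda_p=\kappa\int_0^u\zeta(r)p(x-u+r)\,dr,
$$

$$
\mathcal N_h(x)=\int_0^\infty hS\,\Big((1+g(x-u))e^{-\Lambda_p}-1\Big)du .
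$$

Then $w(\partial_x+\partial_u)n=-\zeta n$ for $u>0$. With $\dot x=w$, we obtain a solution of (6) provided that, for some constant $c$,

$$
1+g=(1-\alpha\mathcal N_1)(1+p),\qquad \mathcal N_u-\frac{\theta p}{1+p}=c.\tag{22}
$$

Its load is $f=\mathcal F(1/\kappa)+j_0c$. Since $[p]=0$, we have $x(s)=s/\kappa+O(1)$, and so $z_\varepsilon(t)\to z(0)+t/\kappa$ uniformly. It therefore suffices to find arbitrarily small solutions of (22) with $c\ne0$, $\theta>0$ and $\mathcal H(0)>0$.

We work in the Banach algebra of periodic functions with absolutely summable Fourier coefficients. Since $\|\Lambda_p(\cdot,u)\|\le\kappa Z(u)\|p\|$, the system (22) is smooth in $(p,g,\theta,\kappa)$ for $\|p\|<1/2$. On the mode $e^{\lambda x}$, its linear part is

$$
(1+\alpha\hat B_1)g=(1+\alpha\hat A_1)p,\qquad \hat B_ug-(\hat A_u+\theta)p=c\,\mathbf 1_{\lambda=0}.
$$

After elimination of $g$, the left side of the second equation is $-(\theta+\mathcal H(\lambda))p$.

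Suppose that, on a closed rectangle of positive parameters $(\theta,\kappa)$, the following hold.

- **(P1)** $\theta+\mathcal H(i\xi)$ does not vanish on the boundary, and has nonzero degree as a map to $\mathbb C$.
- **(P2)** $|\theta+\mathcal H(il\xi)|$ is bounded away from zero, uniformly over integers $|l|\ge2$.

We apply the Lyapunov–Schmidt method. Prescribe the first harmonic of $p$ to be $\mu p_1$, where $p_1=\cos\xi x$. By (P2) and the implicit function theorem, all of (22) except the first harmonic of the second equation can be solved for $g$, $c$ and the remaining harmonics of $p$. The solution is smooth in $(\mu,\theta,\kappa)$, and

$$
p=\mu p_1+O(\mu^2),\qquad g=\mu g_1+O(\mu^2),\qquad g_1=\operatorname{Re}\big(G(i\xi)e^{i\xi x}\big).
$$

After division by $\mu$, the remaining equation is $\theta+\mathcal H(i\xi)+O(\mu)=0$. By (P1), it has a solution $(\theta,\kappa)$ in the rectangle for every small $\mu\ne0$.

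To compute $c$, take means. Since $[\Lambda_p]=0$,

$$
[\mathcal N_h]=\hat B_h(0)[g]+\mu^2Q_h+O(\mu^3),\qquad Q_h=\int_0^\infty hS\,\Big[\tfrac12\Lambda_{p_1}^2-g_1(\cdot-u)\Lambda_{p_1}\Big]du .
$$

Also

$$
[\mathcal N_1p]=\mu^2Q'+O(\mu^3),\qquad Q'=\tfrac12\operatorname{Re}(G\hat B_1-\hat A_1)(i\xi).
$$

The first equation of (22) gives $[g]=-\alpha[\mathcal N_1]-\alpha[\mathcal N_1p]$. The second then gives $c=c_2\mu^2+O(\mu^3)$, where

$$
c_2=\frac\theta2+Q_u-F(1/\kappa)\,(Q_1+Q'),\qquad F(1/\kappa)=\frac{\alpha\hat B_u(0)}{1+\alpha\hat B_1(0)} .
$$

It remains to arrange (P1) and (P2), together with $c_2>0$ and $\mathcal H(0)>0$ on the rectangle.

### Step 3: choice of the parameters

For a fixed $\xi$ and a fixed rectangle, these four conditions pass from $k=\infty$ to large $k$. This follows from Step 1 and, for $Q_h$, from dominated convergence with the bound $|\Lambda_{p_1}|\le\kappa Z$. So we may take $k=\infty$.

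Choose $\phi\in(0,\pi)$ with $\cos\phi=2-e$. Let $\xi=2\pi m+\phi$ with $m$ a large integer, and write $\theta=\vartheta/\xi$. By (21),

$$
\xi\big(\theta+\mathcal H_\infty(i\xi)\big)=(\vartheta-e^{-\kappa}\sin\phi)-i(a_\kappa+e^{-\kappa}\cos\phi)+O(1/\xi).
$$

The leading term vanishes at $(\vartheta,\kappa)=(\vartheta_0,1)$, where $\vartheta_0=e^{-1}\sin\phi>0$. Its Jacobian there is nonzero.

For $|l|\ge2$, (21) gives

$$
\xi\,|\theta+\mathcal H_\infty(il\xi)|\ge\frac{|a_\kappa+il\vartheta|-e^{-\kappa}}{|l|}-O(1/\xi).
$$

Since $a_1^2+\vartheta_0^2=e^{-2}$, the fraction has a positive lower bound near $(\vartheta_0,1)$, uniformly in $l$.

Finally, for $u\le1$ we have $\Lambda_{p_1}=\kappa(\sin\xi x-\sin\xi(x-u))/\xi$. Hence

$$
[\Lambda_{p_1}^2]=O(\xi^{-2}),\qquad [g_1(\cdot-u)\Lambda_{p_1}]=\frac{\kappa\sin\xi u}{2\xi}+O(\xi^{-2}).
$$

Integration by parts in $u$ gives $Q_h=O(\xi^{-2})$. By (21), $2\xi Q'=e^{-\kappa}\sin\phi+O(1/\xi)$. Therefore

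$$
2\xi c_2=\vartheta-F(1/\kappa)\,e^{-\kappa}\sin\phi+O(1/\xi).
$$

At $(\vartheta_0,1)$ the leading term is $\vartheta_0(1-F(1))$. It is positive, because $S_\infty$ is supported in $[0,1]$ and so $F(1)<1$.

Now choose, in this order, a small rectangle around $(\vartheta_0,1)$, a large $m$, a large $k$, and a small $\mu\neq0$. All four conditions hold, so $c>0$. With $\bar w=1/\kappa$, this gives $f>\mathcal F(\bar w)$, and Lemma 7 gives $F'>0$ on $[0,\bar w]$. Both $\|n^{\rm in}-\bar n_{\bar w}\|_*$ and $f-\mathcal F(\bar w)$ tend to $0$ with $\mu$. This proves (b). ∎

## 7. Open questions

The results above concern Hookean bonds. For Bell's law, they do not describe the motion after the load passes $f_c$. For $\eta=0$, Theorem 4 gives linear instability on the increasing branch, but a wrong limiting speed is constructed only for $\eta>0$.
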